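# A SHORT PROOF OF HUANG'S ADAPTIVE POSTERIOR CONVERGENCE THEOREMS

Claude

*Autonomous unpublished manuscript*

Huang (2004) established posterior convergence rates for sieve priors that adapt to unknown smoothness, in density estimation and in Gaussian regression. We prove both theorems by one elementary argument, keeping the original assumptions and prior weights. The numerator of the posterior is divided by a weighted sum of square roots of likelihood ratios. The sum has exponentially small mean and the quotient has mean at most one, so Markov's inequality bounds the numerator. No chaining, tests or martingales are needed.

**1. Introduction.** A posterior probability is a ratio of two integrated likelihoods. In the general rate theorems of Ghosal, Ghosh and van der Vaart (2000) and Shen and Wasserman (2001), the denominator is handled in a few lines and most of the work goes into the numerator. The same is true for priors spread over countably many models, where three methods have been used.

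The first bounds the likelihood ratio uniformly over each model. This is the method of Huang (2004), who takes a chaining inequality from Yang and Barron (1998) for densities and develops a second one for regression.

The second uses tests, following Le Cam (1973); see Ghosal, Lember and van der Vaart (2008) and Han (2021). One constructs a test against each small ball, bounds its two error probabilities, merges the tests over balls and models, and splits the posterior according to the outcome. The local tests come from a minimax theorem or from explicit constructions, such as those of Birgé (2013) and Ning, Jeong and Ghosal (2020).

The third is due to Walker (2004) and Walker, Lijoi and Prünster (2007), and was applied to adaptation by Xing (2008). It is the shortest earlier route we know to results of this type. One partitions the models into measurable cells, writes the integral over each cell as a telescoping product of predictive densities, locates these densities by the convexity of Hellinger balls, and bounds a fractional moment by successive conditioning.

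The proof given here writes the numerator $U$ as $W\cdot(U/W)$, where $W$ is an explicit sum over a net. To bound the mean of $U/W$ we may fix the parameter and discard all terms of $W$ but one. What remains is a product of independent factors, and one application of the Cauchy–Schwarz inequality shows that each factor has mean at most one. This computation replaces the chaining, the testing and the predictive densities. The only probabilistic tools are Fubini's theorem and the inequalities of Cauchy–Schwarz, Jensen, Markov and Chebyshev.

Several ingredients are borrowed. Covering shells around the truth is the usual local entropy device, and the bound for the denominator is that of Ghosal, Ghosh and van der Vaart (2000) and Shen and Wasserman (2001); we include its proof. The closest antecedent of our Lemma 1 is in Ning, Jeong and Ghosal (2020), who extend a likelihood ratio test from a net point to its neighbors by a moment bound. Bounding the mean of a statistic under one law and the mean of its reciprocal under another is familiar from robust testing [Birgé (2013), Goldenshluger, Juditsky and Nemirovski (2015)] and from e-variables [Larsson, Ramdas and Ruf (2025)]. Our contribution is to apply such a pair of bounds directly to the numerator through the single sum $W$.

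We use the following setting. The observations $Z_1,\ldots,Z_n$ are i.i.d. with density $p_o=p_{f_o}$ relative to a $\sigma$-finite measure $\mu$, and $P$ and $E$ refer to this law. For each $j$ in a countable set $J$ there is a model $\{f_{\theta,j}:\theta\in\Theta_j\}$ and a probability measure $\pi_j$ on $\Theta_j$. The densities $p_{\theta,j}=p_{f_{\theta,j}}$ are jointly measurable in $\theta$ and the observation. The prior $\tilde\pi$ selects $j$ with probability $a_j$ and then draws $\theta$ from $\pi_j$. Put

$$L_{\theta,j}=\prod_{i=1}^n\frac{p_{\theta,j}(Z_i)}{p_o(Z_i)}.$$

For a metric $d$, the posterior probability of $\{f:d(f,f_o)>s\}$ is $U_n(s)/V_n$, where

$$U_n(s)=\sum_j a_j\int_{\{\theta:\,d(f_{\theta,j},f_o)>s\}}L_{\theta,j}\,d\pi_j(\theta),\qquad V_n=\sum_j a_j\int_{\Theta_j}L_{\theta,j}\,d\pi_j(\theta).$$

We write $B_{d,j}(\theta,r)=\{\theta'\in\Theta_j:d(f_{\theta,j},f_{\theta',j})\le r\}$, and $N(B,\delta,d')$ for the least number of $d'$-balls of radius $\delta$ that cover $B$. For densities $p$ and $q$,

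$$d_H^2(p,q)=\int(\sqrt p-\sqrt q)^2d\mu,\qquad D(p\|q)=\int p\log\frac pq\,d\mu,\qquad V(p\|q)=\int p\Bigl(\log\frac pq\Bigr)^2d\mu.$$

Section 2 states the density theorem and Section 3 the regression theorem. Section 4 contains the proofs.

## 2. Density estimation.

2.1. *Theorem.* Here $p_f=f$, $d=d_H$ and $d_{j,\infty}(\theta,\theta')=\|\log f_{\theta,j}-\log f_{\theta',j}\|_\infty$. Set $\rho=0.0056$. The assumptions are Huang's, with the same numbering. The first limits the local size of each model.

ASSUMPTION 1. *Every $j\in J$ has constants $A_j\ge\rho$ and $m_j\ge1$ for which*

$$N(B_{d,j}(\theta,r),\delta,d_{j,\infty})\le(A_jr/\delta)^{m_j}\qquad(\theta\in\Theta_j,\ 0<\delta\le\rho r).$$

Choose $C_j\ge0$ with $\sum_je^{-C_j}\le1$, and let $\gamma\in(0,1/4)$ solve $0.13\gamma/\sqrt{1-4\gamma}=\rho$. The weights are

$$a_j=\alpha e^{-\kappa\eta_j},\tag{1}$$

where $\alpha$ makes them sum to one, and

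$$\kappa=1+\frac{1-4\gamma}{8},\qquad\eta_j=\frac{4m_j}{1-4\gamma}\log\frac{46.2A_j\sqrt{1-4\gamma}}{\gamma}+\frac{8C_j}{1-4\gamma}.\tag{2}$$

The argument of the logarithm equals $6.006A_j/\rho$. Hence

$$\kappa\eta_j\ge m_j\log(6A_j/\rho)+2C_j\ge m_j\max(1,\log A_j),\tag{3}$$

and this is all that the proof uses about (2).

The remaining assumptions concern one model $j_n$, a point $\beta_n\in\Theta_{j_n}$, a metric $d_{j_n}$ on $\Theta_{j_n}$ and a number $\varepsilon_n>0$. Let $B_n(\theta)$ be the $d_{j_n}$-ball with center $\theta$ and radius $\varepsilon_n$. The constants $K_0',K_0'',K_4,K_5>0$ and $b_1,b_2\ge0$ do not depend on $n$.

ASSUMPTION 2. $\max\{D(p_o\|p_{\beta_n,j_n}),V(p_o\|p_{\beta_n,j_n})\}+\eta_{j_n}/n\le\varepsilon_n^2$.

ASSUMPTION 3. *Whenever $\theta,\theta'\in\Theta_{j_n}$,*

$$\int f_o\Bigl(\log\frac{f_{\theta',j_n}}{f_{\theta,j_n}}\Bigr)^2d\mu\le K_0'd_{j_n}^2(\theta,\theta'),\qquad D(f_o\|f_{\theta,j_n})\le K_0''V(f_o\|f_{\theta,j_n}).$$

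ASSUMPTION 4. $N(\Theta_{j_n},\varepsilon_n,d_{j_n})\le(A_{j_n}^{b_1}K_4)^{m_{j_n}}$.

ASSUMPTION 5. $\pi_{j_n}(B_n(\theta))\le(A_{j_n}^{b_2}K_5)^{m_{j_n}}\pi_{j_n}(B_n(\beta_n))$ *for every* $\theta\in\Theta_{j_n}$.

ASSUMPTION 6. $\varepsilon_n\to0$ *and* $n\varepsilon_n^2\to\infty$.

THEOREM 1. *Let the weights be given by (1) and (2), and let Assumptions 1–6 hold. For every $K_2>0$ there is a constant $K_1$, independent of $n$, such that*

$$\tilde\pi\bigl(d(f,f_o)>K_1\varepsilon_n\mid Z_1,\ldots,Z_n\bigr)\le\exp(-K_2n\varepsilon_n^2)\tag{4}$$

*with probability at least $1-O(1/(n\varepsilon_n^2))$.*

Note:

1. Theorem 1 of Huang (2004) asserts (4) for some $K_2$, with a constant factor on the right and with probability tending to one. It is therefore contained in the statement above.
2. We define $\gamma$ by its equation, as Huang's proof does. The numerical value $0.1975$ printed in that paper is the root for $\rho=0.056$. Our proof of Theorem 1 is valid for every $\rho\in(0,1/16]$, so it covers both values of $\rho$.

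2.2. *A variant: Hellinger covers.* The methods based on tests or predictive densities need only Hellinger covers. The present method has the same scope after a small change in $W$. This is not used for Theorem 1 or Theorem 2.

PROPOSITION 1. *Theorem 1 remains true if $d_{j,\infty}(\theta,\theta')$ is replaced by $d_H(f_{\theta,j},f_{\theta',j})$ in Assumption 1.*

## 3. Regression.

Now $Z_i=(X_i,Y_i)$ and $Y_i=f_o(X_i)+\sigma\xi_i$. The design point $X_i$ has law $\mu_X$, the error $\xi_i$ is standard normal and independent of $X_i$, and $\sigma>0$ is known. Densities are taken relative to the product of $\mu_X$ and Lebesgue measure, and $\|\cdot\|_2$ is the norm of $L_2(\mu_X)$. The functions $f_o$ and $f_{\theta,j}$ are all bounded in absolute value by $M$.

ASSUMPTION 7. *The covering bound of Assumption 1 holds with $A_j>0$, $m_j\ge1$, $d(f,f')=\|f-f'\|_2$ and $d_{j,\infty}(\theta,\theta')=\|f_{\theta,j}-f_{\theta',j}\|_\infty$.*

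Taking $\delta=\rho r$ shows that $A_j\ge\rho$ automatically. Define $\lambda>0$ by

$$\lambda^2=\frac{1-e^{-M^2/(2\sigma^2)}}{2M^2}\le\frac1{4\sigma^2}.$$

Fix any $\gamma\in(0,1/4)$ and take $C_j$ as before. The weights are given by (1) with

$$\kappa=1+\frac1{2\sigma^2}+\frac\rho\sigma,\qquad\eta_j=\frac{4m_j\log(1072.5A_j)}{\lambda^2(1-4\gamma)}+C_j\max\Bigl(1,\frac8{\lambda^2(1-4\gamma)}\Bigr).\tag{5}$$

ASSUMPTION 8. *Assumption 2 holds with $\eta_j$ taken from (5).*

ASSUMPTION 9. $\|f_{\theta,j_n}-f_{\theta',j_n}\|_2^2\le K_0'd_{j_n}^2(\theta,\theta')$ *whenever* $\theta,\theta'\in\Theta_{j_n}$.

THEOREM 2. *Let the weights be given by (1) and (5), and let Assumptions 4–9 hold. Then the conclusion of Theorem 1 holds for the $L_2(\mu_X)$ distance.*

Note: $\lambda^2$ is Huang's constant $c_{1,M,\sigma}$. Theorem 2 of Huang (2004) uses one particular $\gamma\in(0,1/4)$ and concludes that the left side of (4) tends to zero in probability.

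## 4. Proofs.

4.1. *Proof of Theorem 1.* Lemmas 1 and 2 bound the numerator and Lemma 3 bounds the denominator. They will serve for regression without change.

We use the conventions $0/0=0$ and $x/0=\infty$ for $x>0$. For a density $q$, write $L_q=\prod_iq(Z_i)/p_o(Z_i)$. If $p=(1+u)q$ is also a density, put $\chi(p,q)=(\int u^2q\,d\mu)^{1/2}$.

LEMMA 1. *Let $h=d_H(p_o,q)$. Then $E\sqrt{L_q}\le e^{-nh^2/2}$. If $\chi(p,q)\le h/2$, then also $E\bigl[L_p/\sqrt{L_q}\bigr]\le1$.*

PROOF. By independence it is enough to take $n=1$. The first expectation is $\int\sqrt{p_oq}\,d\mu=1-h^2/2$. Since $\int uq\,d\mu=0$, the second is

$$\int(1+u)\sqrt{p_oq}\,d\mu=1-\frac{h^2}2+\int u\sqrt q\,(\sqrt{p_o}-\sqrt q)\,d\mu\le1-\frac{h^2}2+\chi(p,q)h\le1.\qquad\square$$

Define the shells $S_j(r)=\{\theta\in\Theta_j:r<d(f_{\theta,j},f_o)\le2r\}$.

LEMMA 2. *Assume that $d(f_{\theta,j},f_o)\le d_H(p_{\theta,j},p_o)$ for all $j$ and $\theta$, and that every shell $S_j(r)$ has a subset $G_j(r)$ such that*

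(a) $a_j\operatorname{card}G_j(r)\le\alpha e^{-2C_j}$;

(b) *for each $\theta\in S_j(r)$, some $g\in G_j(r)$ has $\chi(p_{\theta,j},p_{g,j})\le r/2$.*

*Then, for all $n$ and all $s>0$,*

$$P\bigl[U_n(s)>\alpha e^{-ns^2/6}\bigr]\le3e^{-ns^2/6}.$$

PROOF. Put $t=ns^2/6$. The claim is trivial for $t\le1$, so let $t>1$. Set

$$W=\sum_ja_je^{C_j}\sum_{k\ge1}\ \sum_{g\in G_j(ks)}\sqrt{L_{g,j}}.$$

Every $g\in G_j(ks)$ has $d_H(p_{g,j},p_o)>ks$. By (a) and the first part of Lemma 1,

$$EW\le\alpha\sum_je^{-C_j}\sum_{k\ge1}e^{-3k^2t}\le2\alpha e^{-3t}.$$

Now fix $j$ and $\theta$ with $d(f_{\theta,j},f_o)>s$. Then $\theta\in S_j(ks)$ for some $k\ge1$. Take $g$ from (b) and keep only its term in $W$. The second part of Lemma 1 gives

$$a_jE[L_{\theta,j}/W]\le e^{-C_j}E\bigl[L_{\theta,j}/\sqrt{L_{g,j}}\bigr]\le e^{-C_j}.$$

Integrating the outer inequality over $\theta$ and summing over $j$, we obtain $E[U_n(s)/W]\le1$. By Markov's inequality, both $W\le\alpha e^{-2t}$ and $U_n(s)/W\le e^t$ hold outside an event of probability at most $2e^{-t}+e^{-t}$. Together they imply $U_n(s)\le\alpha e^{-t}$. $\square$

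LEMMA 3. *Let $v>0$, and let $B\subset\Theta_j$ have $\pi_j(B)>0$. If $D(p_o\|p_{\theta,j})\le v$ and $V(p_o\|p_{\theta,j})\le v$ for all $\theta\in B$, then*

$$P\bigl[V_n<a_j\pi_j(B)e^{-2nv}\bigr]\le1/(nv).$$

PROOF. Let $T(z)$ be the mean of $\log(p_o(z)/p_{\theta,j}(z))$ under $\pi_j(\cdot\mid B)$. By Fubini's theorem and Jensen's inequality, $ET(Z_1)^2\le v$, $ET(Z_1)\le v$ and

$$V_n\ge a_j\pi_j(B)\exp\Bigl(-\sum_iT(Z_i)\Bigr).$$

By Chebyshev's inequality, the sum exceeds $2nv$ with probability at most $nv/(nv)^2$. $\square$

We first check the hypotheses of Lemma 2. For an empty shell take $G_j(r)$ empty. If $S_j(r)$ contains a point $\theta_*$, then $r<\sqrt2$ and $S_j(r)\subset B_{d,j}(\theta_*,4r)$. By Assumption 1, the shell is covered by at most $(2A_j/\rho)^{m_j}$ balls of $d_{j,\infty}$-radius $2\rho r$. Form $G_j(r)$ by taking one point of the shell from each ball that meets it. Then (a) follows from (1) and (3). Each $\theta\in S_j(r)$ has a $g\in G_j(r)$ with $d_{j,\infty}(\theta,g)\le4\rho r\le1$, so

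$$\chi(p_{\theta,j},p_{g,j})\le e^{4\rho r}-1\le8\rho r\le r/2.$$

This is (b).

Next we apply Lemma 3 with $j=j_n$ and $B=B_n(\beta_n)$. Summing Assumption 5 over the cover in Assumption 4 gives

$$1\le(A_{j_n}^{b_1+b_2}K_4K_5)^{m_{j_n}}\pi_{j_n}(B).$$

Assumption 2 implies $\eta_{j_n}\le n\varepsilon_n^2$, so (1) and (3) yield

$$a_{j_n}\pi_{j_n}(B)\ge\alpha e^{-K_3n\varepsilon_n^2},\qquad K_3=\kappa\bigl(1+b_1+b_2+(\log(K_4K_5))_+\bigr).\tag{6}$$

For $\theta\in B$, Assumptions 2 and 3 and the inequality $(x+y)^2\le2x^2+2y^2$ give

$$\max\{D(p_o\|p_{\theta,j_n}),V(p_o\|p_{\theta,j_n})\}\le K'\varepsilon_n^2,\tag{7}$$

with $K'=2(1+K_0')\max(1,K_0'')$.

Finally, put $K=K_3+2K'$ and $K_1=\sqrt{6(K+K_2)}$. By Lemmas 2 and 3,

$$U_n(K_1\varepsilon_n)\le\alpha e^{-(K+K_2)n\varepsilon_n^2}\qquad\text{and}\qquad V_n\ge\alpha e^{-Kn\varepsilon_n^2}$$

outside an event of probability at most $3e^{-(K+K_2)n\varepsilon_n^2}+1/(K'n\varepsilon_n^2)$. Dividing proves (4). $\square$

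4.2. *Proof of Proposition 1.* We replace $\sqrt{L_q}$ by

$$R_q=\prod_{i=1}^n\frac{1+\sqrt{q(Z_i)/p_o(Z_i)}}2.$$

Averaging root densities in this way comes from robust testing; see Birgé (2013), and Baraud and Birgé (2018) for the function $\varphi$ below.

LEMMA 4. *Let $h=d_H(p_o,q)$. Then $ER_q\le e^{-nh^2/4}$. If $d_H(p,q)\le h/9$, then also $E[L_p/R_q]\le1$.*

PROOF. Again take $n=1$, so that $ER_q=1-h^2/4$. Write $x=\sqrt{p_o}$, $y=\sqrt q$, $w=\sqrt p-y$ and $\varphi=(x-y)/(x+y)$. Then $y^2(1+\varphi)\le y(x+y)/2$, and hence $\int y^2\varphi\,d\mu\le-h^2/4$. Since $|y\varphi|\le|x-y|$ and $|\varphi|\le1$,

$$E[L_p/R_q]\le1+\int(y+w)^2\varphi\,d\mu\le1-\frac{h^2}4+\frac{2h^2}9+\frac{h^2}{81}\le1.\qquad\square$$

The nets of Section 4.1, now built from Hellinger balls, satisfy (a). In place of (b) they give $d_H(p_{\theta,j},p_{g,j})\le4\rho r\le r/9$. With Lemma 4 in place of Lemma 1 and with $t=ns^2/12$, the proof of Lemma 2 shows that $P[U_n(s)>\alpha e^{-t}]\le3e^{-t}$. The bound for $V_n$ is unaffected, so (4) holds with $K_1=\sqrt{12(K+K_2)}$. $\square$

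4.3. *Proof of Theorem 2.* We verify the hypotheses of Lemma 2, together with (6) and (7), for the rescaled metric $d(f,f')=\lambda\|f-f'\|_2$.

For functions $f,f'$ bounded by $M$, put $\Delta=(f-f')/\sigma$, so that $\Delta^2\le4M^2/\sigma^2$. Integrating out the normal error gives

$$
\begin{aligned}
d_H^2(p_f,p_{f'})&=2\int(1-e^{-\Delta^2/8})\,d\mu_X\ge\lambda^2\|f-f'\|_2^2,\\
\chi^2(p_f,p_{f'})&=\int(e^{\Delta^2}-1)\,d\mu_X,\\
D(p_f\|p_{f'})&=\|\Delta\|_2^2/2,\\
V(p_f\|p_{f'})&=\int(\Delta^2+\Delta^4/4)\,d\mu_X\le(1+M^2/\sigma^2)\|\Delta\|_2^2.
\end{aligned}\tag{8}
$$

The inequality in the first line uses the concavity of $1-e^{-x/8}$ on $[0,4M^2/\sigma^2]$. It gives the comparison of $d$ with $d_H$ required in Lemma 2.

Let $\tau=\sigma\lambda\le1/2$ and $\ell_j=\log(6A_j/\rho)\ge1$. Because $\kappa\ge1/(2\sigma^2)$ and $1072.5>6/\rho$, (5) implies

$$\kappa\eta_j\ge2\tau^{-2}(m_j\ell_j+2C_j)\ge m_j(\ell_j+\tau^{-2})+2C_j\ge m_j\log\frac{6A_j}{\rho\tau}+2C_j.\tag{9}$$

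In particular (3) holds, and (6) follows as before.

A nonempty shell $S_j(r)$ has $r<\sqrt2$ and lies in an $L_2(\mu_X)$-ball of radius $4r/\lambda$ about any of its points. Apply Assumption 7 to this ball with $\delta=2\rho\sigma r\le\rho\cdot4r/\lambda$, and select $G_j(r)$ as in Section 4.1. It has at most $(2A_j/(\rho\tau))^{m_j}$ points, so (9) gives (a). Each $\theta\in S_j(r)$ has a $g\in G_j(r)$ with $\|f_{\theta,j}-f_{g,j}\|_\infty/\sigma\le4\rho r\le1$. By (8),

$$\chi^2(p_{\theta,j},p_{g,j})\le2(4\rho r)^2\le r^2/4,$$

which is (b).

For $\theta\in B_n(\beta_n)$, Assumptions 8 and 9 and the third line of (8) give

$$\|f_o-f_{\theta,j_n}\|_2^2\le(4\sigma^2+2K_0')\varepsilon_n^2.$$

Thus (7) holds with $K'=(1+M^2/\sigma^2)(4+2K_0'/\sigma^2)$. The last paragraph of Section 4.1 now proves (4) for $d$. Replacing $K_1$ by $K_1/\lambda$ proves it for the $L_2(\mu_X)$ distance. $\square$
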